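\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Kocay's lemma, diamonds, and Pouzet's reconstruction
problem for three deleted vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two digraphs on the same vertex set are $(-k)$-hypomorphic if they
become isomorphic whenever the same $k$ vertices are deleted from
both. Pouzet asked for which $k$ this forces large digraphs to be
isomorphic. Stockmeyer showed that it does not for $k=1$, and Lopez
and Rauzy showed that it does for $k\geq 4$. The case $k=3$ is
settled here: all sufficiently large $(-3)$-hypomorphic digraphs are
isomorphic. It is also proved that a large tournament that is
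self-converse after the deletion of any three vertices is transitive
or almost transitive. M\"obius inversion and a product formula in the
style of Kocay's lemma reduce the problem to the comparison of a
digraph with its converse. The main step in that comparison is a
linear independence theorem for signed counts of diamonds in a
tournament.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Suppose that for every three vertices of a digraph we are told the
isomorphism type of what remains when they are deleted. Is the
digraph determined up to isomorphism? From these data we can count
the induced subgraphs of each type that pass through three given
vertices. Kocay's lemma and Whitney's theorem suggest a way of using
such counts: remove the contributions that are products of smaller
counts, and study the identities that are left. In this paper we
use that idea in one reduction step, and answer the question for all
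large digraphs.

\subsection{Notation}

A {\em digraph} $D$ is a binary relation on a finite set $V$. Loops
are allowed, and we write $n=v(D)=|V|$. For distinct $x,y$, there is
an {\em arc} $x\rightarrow y$ if $(x,y)$ is in the relation and
$(y,x)$ is not. Two vertices are {\em adjacent} if an arc joins them.
Otherwise they form a {\em neutral pair}, which is of one of two
{\em kinds}, according as both ordered pairs or neither belong to the
relation. Keeping only the arcs gives the {\em oriented graph} of $D$.

The subgraph induced by $X\subseteq V$ is $D_X$, and
$D-S=D_{V\setminus S}$. When $|S|=3$ we call $D-S$ a {\em card}. The
number of induced subgraphs of $D$ isomorphic to $F$ is
$\binom{D}{F}$. A vertex $z$ treats $x$ and $y$ {\em alike} if it is
related to $x$ exactly as it is related to $y$. A set $M$ is a
{\em module} if each vertex outside $M$ treats all vertices of $M$
alike.

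The {\em converse} $D^*$ is obtained by reversing all arcs. An
isomorphism from $D$ to $D^*$ is an {\em anti-automorphism}, and $D$
is {\em self-converse} if it has one. We call $D$
{\em $(-3)$-self-converse} if all its cards are self-converse.

A {\em cyclic triple} is a directed triangle. A {\em peak} is a
neutral pair together with a vertex that dominates both of its
members or is dominated by both. A {\em diamond} is a cyclic triple
together with a vertex that dominates it (a {\em positive} diamond)
or is dominated by it (a {\em negative} diamond). A diamond has no
module of size two. An {\em almost transitive} tournament is obtained
from a cyclic triple by replacing one vertex by a transitive module.
The word {\em large} always means at least a suitable absolute
constant.

\subsection{Pouzet's problem}

Digraphs $D$ and $D'$ on $V$ are {\em $(-k)$-hypomorphic} if
$D-S\cong D'-S$ for every $k$-subset $S$ of $V$. Ulam's conjecture
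concerns undirected graphs and $k=1$. In the 1970s Pouzet proposed
the following variant (see \cite{bh1977} and \cite{abb2015}).

\begin{prob}
For which $k$ are any two large $(-k)$-hypomorphic digraphs
isomorphic?
\end{prob}

Stockmeyer's tournaments \cite{stockmeyer1977} give a negative answer
for $k=1$. A theorem of Lopez \cite{lopez1978}, combined with a
counting lemma of Pouzet \cite{pouzet1976}, gives a positive answer
for $k\geq 6$. Lopez and Rauzy \cite{lr1992} reached $k\geq 4$ in
1992.

To our knowledge the case $k=3$ has remained open, even for
tournaments. The closest result is due to Achour, Boudabbous and
Boussa\"{\i}ri \cite{abb2015}. They determined the
$(-3)$-self-converse tournaments on at least nine vertices that have
a non-trivial module. They also reduced the problem for tournaments
to the comparison of a tournament without such a module with its
converse.

We prove that the answer is positive for $k=3$, for all digraphs
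(Theorem~\ref{thm-main}). On the way we determine all large
$(-3)$-self-converse tournaments (Theorem~\ref{thm-tournaments}). The
case $k=2$ is not settled here.

\subsection{Kocay's lemma and Whitney's theorem}

Kocay's lemma \cite{kocay1981} expands a product of subgraph counts
by grouping tuples of subgraphs according to their union. Thatte
\cite{thatte2005} showed that the method works even when the
subgraphs themselves are not known. One obtains numbers of covers by
M\"obius inversion over sets of vertices, and then removes the
disconnected covers by induction. He also derived Whitney's theorem
\cite{whitney1932}, that separable subgraphs can be counted from
non-separable ones, from Kocay's lemma.

In Section~\ref{sec-kocay} we apply this procedure to subgraphs
through three marked vertices. The role of connected components is
played by the difference classes of Lopez \cite{lopez1978}. The
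outcome is that only the case $D'=D^*$ needs attention. In that case
every triple lies in equally many positive and negative diamonds, and
Section~\ref{sec-diamonds} finds the structure that this forces.
Section~\ref{sec-tournaments} deals with tournaments, and
Section~\ref{sec-digraphs} with all digraphs.

Two results on undirected graphs are used without proof.

\begin{lem}\label{lem-gallai} {\bf (Gallai \cite{gallai1967})}
If the edges of a complete graph on at least two vertices are
coloured with three colours, each forming a connected spanning
subgraph, then some triangle has all three colours.
\end{lem}

A {\em paw} is a triangle with one pendant edge.

\begin{lem}\label{lem-olariu} {\bf (Olariu \cite{olariu1988})}
A connected graph with no induced paw is triangle-free or complete
multipartite.
\end{lem}

\section{Kocay's lemma and the difference classes}
\label{sec-kocay}

For $A\subseteq V$, let $c(F,A\rightarrow D)$ be the number of sets
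$X$ such that $A\subseteq X\subseteq V$ and $D_X\cong F$. The first
lemma is a form of Pouzet's lemma \cite{pouzet1976}.

\begin{lem}
\label{lem-mobius}
Digraphs $D$ and $D'$ on $V$ are $(-3)$-hypomorphic if and only if
$c(F,A\rightarrow D)=c(F,A\rightarrow D')$ whenever $|A|\leq 3$ and
$v(F)\leq n-3$.
\end{lem}

\begin{proof}
By M\"obius inversion,
\begin{equation}
\label{eq-mobius}
\begin{split}
c(F,A\rightarrow D)&=\sum_{S\subseteq A}(-1)^{|S|}\binom{D-S}{F},\\
\binom{D-S}{F}&=\sum_{A\subseteq S}(-1)^{|A|}c(F,A\rightarrow D).
\end{split}
\end{equation}
Kelly's double counting \cite{kelly1957} gives
\[
(n-|S|-v(F))\binom{D-S}{F}=\sum_{u\notin S}\binom{D-S-u}{F}.
\]
So if $v(F)\leq n-3$, the isomorphism types of the cards determine
$\binom{D-S}{F}$ for every $S$ with $|S|\leq 3$. This and the first
identity in (\ref{eq-mobius}) prove the {\em only if} part. For the
{\em if} part, put $F=D-S$ in the second identity.
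\end{proof}

In the rest of this section $D$ and $D'$ are $(-3)$-hypomorphic and
$n\geq 7$. Taking $F=D_A$ in Lemma~\ref{lem-mobius} gives
\begin{equation}
\label{eq-triples}
D_A\cong D'_A \quad\text{for } |A|\leq 3.
\end{equation}
Thus $D'$ is obtained from $D$ by reversing some arcs. We call these
arcs {\em red} and the other arcs {\em blue}. The vertex sets of the
components of the red graph on $V$ are the {\em difference classes}.
By (\ref{eq-triples}), in each class all vertices have loops or none
has.

\begin{lem}
\label{lem-triples}
Let $x,y,z$ be distinct vertices.
\begin{enumerate}
\item[(a)] If $xy$ is red, and neither $zx$ nor $zy$ is red, then $z$
treats $x$ and $y$ alike.
\item[(b)] If $xy$ is blue, and $zx$ and $zy$ are red, then $z$
treats $x$ and $y$ alike.
\item[(c)] No peak has two red arcs.
\end{enumerate}
In particular, no triple contains a red arc, a blue arc and a neutral
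pair, and the arcs of a cyclic triple all have the same colour.
\end{lem}

\begin{proof}
We apply (\ref{eq-triples}) to $\{x,y,z\}$. In (a), if $zx$ and $zy$
are neutral, then an isomorphism must fix $z$ and exchange $x$ and
$y$, so the two pairs are of the same kind. If just one of them were
an arc, the two arcs would form a directed path in exactly one of $D$
and $D'$. In the remaining case of (a), and in (b), a directed path
through $z$ between $x$ and $y$ would make the triple cyclic in
exactly one of $D$ and $D'$. Part (c) holds because a peak is not
self-converse.
\end{proof}

By (a), the difference classes $M_1,\ldots,M_t$ are modules of $D$
and of $D'$, as Lopez observed. The two digraphs agree between
different classes. Hence the isomorphism type of $D_X$ is a function
$Q(F_1,\ldots,F_t)$ of the types $F_i$ of the subgraphs
$D_{X\cap M_i}$, and the same function $Q$ serves for $D'$. Grouping
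tuples of subgraphs by their union, we obtain the following form of
Kocay's lemma.
\begin{equation}
\label{eq-kocay}
c(F,A\rightarrow D)=\sum_{Q(F_1,\ldots,F_t)\cong F}\;
\prod_{i=1}^{t}c(F_i,A\cap M_i\rightarrow D_{M_i}).
\end{equation}
Here some of the $F_i$ may have no vertices.

\begin{prop}
\label{prop-whitney}
For each difference class $M$, the digraphs $D_M$ and $D'_M$ are
$(-3)$-hypomorphic. If $|M|\leq n-3$ then they are isomorphic.
\end{prop}

\begin{proof}
We show by induction on $v(F)\leq n-3$ that
\begin{equation}
\label{eq-class}
c(F,A\rightarrow D_M)=c(F,A\rightarrow D'_M)
\end{equation}
for all classes $M$ and all $A\subseteq M$ with $|A|\leq 3$. The case
$v(F)=0$ is trivial. Let $v(F)>0$, and first let $A\neq\emptyset$.
Then every non-zero term of (\ref{eq-kocay}) uses a vertex of $M$.
The term that uses no other class is $c(F,A\rightarrow D_M)$. In all
other non-zero terms each $F_i$ is smaller than $F$, so these terms
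agree for $D$ and $D'$. The left sides agree by
Lemma~\ref{lem-mobius}, and (\ref{eq-class}) follows. For
$A=\emptyset$ we use
\[
v(F)\,c(F,\emptyset\rightarrow D_M)
=\sum_{u\in M}c(F,\{u\}\rightarrow D_M).
\]
Now Lemma~\ref{lem-mobius} gives the first assertion, and the choice
$F=D_M$ gives the second.
\end{proof}

It remains to study a single class. Let $G$ and $G'$ be the oriented
graphs of $D$ and $D'$. They too are $(-3)$-hypomorphic.

\begin{lem}
\label{lem-module}
Let $M$ be a module of both $G$ and $G'$. If a red arc joins $M$ to a
vertex $z\notin M$, then $G_M$ and $G'_M$ are transitive tournaments.
\end{lem}

\begin{proof}
All arcs between $z$ and $M$ are red, so $G_M$ is a tournament by
Lemma~\ref{lem-triples}(c). Suppose that $a$ and $b$ lie in a cyclic
triple of $G_M$. A diamond through $\{a,b,z\}$ has its fourth vertex
in $M$, since otherwise it would have the module $\{a,b\}$. So these
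diamonds all have one sign in $G$ and the opposite sign in $G'$.
There is at least one of them, which contradicts
Lemma~\ref{lem-mobius}. Thus $G_M$ is transitive, and by
(\ref{eq-triples}) so is $G'_M$.
\end{proof}

The next result is close to the inversion theorem of Boussa\"{\i}ri,
Ille, Lopez and Thomass\'e \cite{bilt2004}. Our stronger hypothesis
allows a short direct proof.

\begin{prop}
\label{prop-one-class}
Suppose that $V$ is a difference class. Then either $G$ and $G'$ are
transitive tournaments, or $V$ has a partition into common modules of
$G$ and $G'$ such that each part is a transitive tournament in both,
and all arcs between different parts are red.
\end{prop}

\begin{proof}
Suppose first that the blue graph is disconnected. Let $xy$ be a blue
arc and $z$ a vertex outside its blue component. By
Lemma~\ref{lem-triples}, the pairs $zx$ and $zy$ are both neutral or
both red, and $z$ treats $x$ and $y$ alike in $G$ and in $G'$. So the
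blue components are common modules. A red arc leaves each of them,
and Lemma~\ref{lem-module} gives the second alternative.

Now let the blue graph be connected. Suppose that the graph of
neutral pairs has a component $K$ with $|K|\geq 2$. By
Lemma~\ref{lem-gallai}, $K\neq V$. By Lemma~\ref{lem-triples}, each
vertex outside $K$ is joined to all of $K$ in one colour. Let $Z_r$
and $Z_b$ be the sets joined to $K$ in red and in blue, so that
$Z_b\neq\emptyset$. If a red arc joined $z\in Z_r$ to $z'\in Z_b$,
then by (b) the vertex $z$ would treat all vertices of $K$ as it
treats $z'$, contrary to (c). So no red arc leaves $Z_b$, which is
impossible. Hence $G$ is a tournament.

Suppose that $G$ has a cyclic triple. Call its colour the first
colour. For any cyclic triple $abc$ of the first colour and any
further vertex $z$, we have the following facts.
\begin{enumerate}
\item[(i)] If $za$ and $zb$ have the second colour, then so does
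$zc$. Otherwise, by (a) or (b), $c$ would treat both $a$ and $b$ as
it treats $z$.
\item[(ii)] If only $za$ has the second colour, then $zbc$ is cyclic,
since each of $b$ and $c$ treats $z$ and $a$ alike.
\item[(iii)] If $z$ does not treat $a,b,c$ alike, then it forms a
cyclic triple with two of them.
\end{enumerate}
Let $\mathcal{K}$ consist of the cyclic triples that can be reached
from the given one by changing one vertex at a time. They all have
the first colour. By (i)--(iii) their union is a module of $G$ and of
$G'$. By Lemma~\ref{lem-module} no red arc leaves it, so it is $V$.

By (i), a vertex joined in the second colour to a whole member of
$\mathcal{K}$ is so joined to every member. It then lies in no
member, so there is no such vertex. Therefore, if $abc\in\mathcal{K}$
and $za$ has the second colour, then $zbc\in\mathcal{K}$ by (ii). It
follows that no path of the second colour leads from $a$ to
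$\{b,c\}$. But both colours are connected. Hence $G$ is transitive,
and by (\ref{eq-triples}) so is $G'$.
\end{proof}

\section{Signed counts of diamonds}
\label{sec-diamonds}

Let $T$ be a tournament on $V$. Put $s_{xy}=1$ and $s_{yx}=-1$ when
$x\rightarrow y$. Let $\theta(a,b,c,d)$ be $1$ or $-1$ if the four
vertices form a positive or a negative diamond, and $0$ otherwise. In
particular it is $0$ if a vertex is repeated. Inspection of the four
tournaments on a set $X$ of four vertices shows that
\begin{equation}
\label{eq-theta}
\theta(X)=\frac14\sum_{x\in X}\;\prod_{y\in X\setminus\{x\}}s_{xy}.
\end{equation}
The {\em link} $\theta_w$ of a vertex $w$ is the function
$\theta(w,\cdot,\cdot,\cdot)$ on triples.

To {\em switch} at a vertex is to reverse all arcs at that vertex
(see \cite{bc2000}). By (\ref{eq-theta}), this changes the sign of
$\theta$ on the sets that contain the vertex. Distinct vertices $a,b$
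are {\em twins with sign $\eta$} if $s_{aw}=\eta s_{bw}$ for all
other $w$. Twins remain twins under switching, and can be switched
into a module of size two. So no diamond contains both, and
$\theta_a=\eta\theta_b$.

\begin{thm}
\label{thm-independent}
If $T$ has a diamond and has no twins, then the links of its vertices
are linearly independent over $\mathbb{Q}$.
\end{thm}

\noindent{\bf An outline of the proof.} A linear relation gives
identities among weighted counts of small subgraphs. Modulo $2$ they
imply that the span of the out-neighbourhoods is closed under
products. This yields a decomposition of $T$, to which induction
applies.

\begin{proof}
We use induction on $|V|$. Suppose that $\sum_w\beta_w\theta_w=0$,
where the $\beta_w$ are integers and $\beta_o$ is odd for some vertex
$o$. Write $\beta(X)=\sum_{w\in X}\beta_w$. Switching at $w$ and
negating $\beta_w$ preserves the relation. So we may assume that $o$
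dominates $W=V\setminus\{o\}$. Since $T$ has a diamond, $W$ contains
a cyclic triple.

For an arc $b\rightarrow c$ in $W$, let
$X_{bc}=\{w\mid c\rightarrow w\rightarrow b\}$. Evaluating the
relation at the triple $obc$ gives
\begin{equation}
\label{eq-x}
\beta(X_{bc})=0.
\end{equation}
Let $N_d$ be the out-neighbourhood of $d\in W$, and put
$\lambda_d=\beta(N_d)-\beta(V)/2$. We claim that $\beta(V)$ is even
and that
\begin{equation}
\label{eq-product}
\beta(X_{bc}\cap N_d)=
\begin{cases}
\lambda_d & \text{if } d\in X_{bc},\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For $d=b$ this is trivial, and for $d=c$ it is (\ref{eq-x}). For
distinct $b,c,d\in W$, divide the other vertices of $W$ into eight
cells by their membership in $N_b$, $N_c$ and $N_d$. Write $[ijk]$
for the weight of a cell, where $1$ stands for membership.

Suppose that the triple is transitive, and name it so that
$b\rightarrow c\rightarrow d$ and $b\rightarrow d$.
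Equation~(\ref{eq-x}) for its three arcs, and the relation at $bcd$,
give
\[
[010]+[011]=[001]+[101]=[001]+[011]=0,\qquad [101]=[010].
\]
So these four weights vanish. This proves (\ref{eq-product}) for each
arc of a transitive triple and the vertex opposite to it.

Suppose next that $b\rightarrow c\rightarrow d\rightarrow b$. The
corresponding equations are
\begin{gather*}
[010]+[011]+\beta_d=[001]+[101]+\beta_b=[100]+[110]+\beta_c=0,\\
\beta_o+[000]=[111].
\end{gather*}
Hence $\beta(V)=2[111]$ and $\beta(N_d)=[011]+[111]$. Therefore
$\beta(X_{bc}\cap N_d)=[011]=\lambda_d$, and the claim is proved.

Let $O$ be the set of vertices of odd weight in $W$. Then $|O|$ is
odd. We work in $\mathbb{F}_2^O$, with the pointwise product and the
standard inner product. For $d\in O$, let $y_d$ be the indicator of
$N_d\cap O$, modified by setting $y_d(d)=\lambda_d$. Let $R$ be the
span of the vectors $y_d$ and the constant vector $1$. For each arc
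$b\rightarrow c$ of $W$, let $x_{bc}$ be the indicator of
$X_{bc}\cap O$. Equations (\ref{eq-x}) and (\ref{eq-product}) show
that $x_{bc}\in R^\perp$.

If $p,q\in R^\perp$, then
\[
0=\sum_{d,w\in O}\bigl(y_d(w)+y_w(d)\bigr)p(d)q(w)
=\sum_{d\neq w}p(d)q(w)=\sum_d p(d)q(d),
\]
where the last step uses $\sum_d p(d)=0$. Thus $R^\perp\subseteq R$.
For an arc $b\rightarrow c$ in $O$ we have
\[
y_c(1+y_b)=x_{bc}.
\]
This holds at $b$ and at $c$ as well, since $y_c(b)=0$ and
$y_b(c)=1$. So $y_by_c\in R$, and $R$ is a subalgebra containing $1$.
It therefore consists of all functions that are constant on the
blocks of some partition of $O$. Some block has odd size. Every
$x_{bc}$ lies in $R\cap R^\perp$, so it is constant on this block and
has sum zero there. Hence it vanishes there. We have found a vertex
$u\in W$ of odd weight that lies in no cyclic triple.

Consider the strong components of $T_W$ in their linear order. Each
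vertex of a non-trivial component lies in a cyclic triple, so $\{u\}$
is a component. As $T$ has no twins, the first and last components
are non-trivial, and no two consecutive components are trivial. So
the components $C$ and $C'$ just before and just after $u$ are
non-trivial.

The tournament on $C\cup\{o\}$ has a diamond. It has no twins: twins
in $C$ would have sign $1$ and be twins in $T$, and a twin of $o$
would be a source or a sink of $C$. Keep the weights on $C$, and give
$o$ the weight
\[
\gamma=\beta(\{w\in V\mid w\rightarrow C\})
-\beta(\{w\in V\mid C\rightarrow w\}).
\]
These weights give a linear relation among the links of
$T_{C\cup\{o\}}$. At triples inside $C$ this holds because $C$ is a
module. At triples $obc$ it holds because $X_{bc}\subseteq C$. By
induction, $\beta$ vanishes on $C$ and $\gamma=0$. Likewise $\beta$
vanishes on $C'$, and the corresponding number $\gamma'$ is $0$. But
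then $0=\gamma'-\gamma=2\beta_u$, a contradiction.
\end{proof}

Now let $T$ be any tournament with a diamond. Delete one of a pair of
twins, and repeat until a tournament $T_0$ without twins remains.
Induction on the number of deletions gives a map $\pi$ from $V$ onto
the vertices of $T_0$, and signs $\epsilon_a$, such that
\begin{equation}
\label{eq-fibres}
\begin{split}
s_{ab}&=\epsilon_a\epsilon_b\,s_{\pi a,\pi b}
\quad\text{if }\pi a\neq\pi b,\\
\theta(a,b,c,d)&=\epsilon_a\epsilon_b\epsilon_c\epsilon_d\,
\theta(\pi a,\pi b,\pi c,\pi d).
\end{split}
\end{equation}
In particular $T_0$ has a diamond. We call the sets $\pi^{-1}(x)$ the
{\em fibres} of $T$. Any transversal of the fibres induces a
switching of $T_0$. Theorem~\ref{thm-independent}, applied to $T_0$,
and (\ref{eq-fibres}) give the following.

\begin{cor}
\label{cor-fibres}
Let $T$ be a tournament with a diamond.
\begin{enumerate}
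\item[(a)] If $\sum_{w\in V}\theta_w=0$, then the signs in each fibre
have sum zero.
\item[(b)] Let $U\subseteq V$ meet every fibre, let $a,b\in U$, and
let $\eta=\pm1$. Then $\theta_a=\eta\theta_b$ on the triples of $U$
if and only if $\pi a=\pi b$ and $\eta=\epsilon_a\epsilon_b$.
\end{enumerate}
\end{cor}

\section{Tournaments with self-converse cards}
\label{sec-tournaments}

The first lemma is stated for a slightly wider class, which is needed
in Section~\ref{sec-digraphs}.

\begin{defn}
A {\em near-tournament} is an oriented graph without peaks whose
neutral pairs are pairwise disjoint. A vertex in no neutral pair is
{\em unpaired}.
\end{defn}

Orient the neutral pairs of a near-tournament $G$ arbitrarily. In the
resulting tournament $T$ they are twins with sign $-1$. So $T$ and
$G$ have the same diamonds, and an anti-automorphism of an induced
subgraph of $G$ changes the sign of $\theta$. If $G$ has a diamond,
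its fibres are defined to be those of $T$. Each neutral pair lies in
a fibre.

\begin{lem}
\label{lem-pairs}
Let $G$ be a $(-3)$-self-converse near-tournament with a diamond, and
let $n\geq 7$.
\begin{enumerate}
\item[(a)] If a card meets every fibre, then its anti-automorphisms
permute the traces of the fibres.
\item[(b)] Each fibre is a pair $\{a,\bar a\}$ with opposite signs.
\item[(c)] Let $Z$ be the union of the neutral pairs, let $B$ be the
set of tails of the arcs inside the other fibres, and let
$H=G_{B\cup Z}$. Then $H-S$ is self-converse for every $3$-subset $S$
of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Corollary~\ref{cor-fibres}(b) gives (a). It also shows that these
anti-automorphisms preserve relative signs within fibres.

By Lemma~\ref{lem-mobius}, applied to $G$ and $G^*$, each triple lies
in equally many positive and negative diamonds. That is,
$\sum_w\theta_w=0$. So each fibre has sign sum zero. Suppose that
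some fibre has at least four vertices. Delete two positive vertices
from it, and one positive vertex from another fibre. The sums of
these two fibres become $-2$ and $-1$, and all other sums remain $0$.
An anti-automorphism of the card must map the negative part of each
of the two fibres onto itself. But by (\ref{eq-fibres}) all arcs
between these two parts have the same direction. This contradiction
proves (b).

For (c), let $\iota$ be an anti-automorphism of $G-S$. It permutes
the neutral pairs. It also permutes the other complete fibres,
sending tails to heads. Since $s_{\bar a\bar b}=s_{ab}$ for $a$ and
$b$ in different fibres, the map $a\mapsto\overline{\iota(a)}$ is an
anti-automorphism of $H-S$.
\end{proof}

We next recall the familiar description of a tournament without
diamonds (see \cite{bc2000}). Switch it so that one vertex dominates
the rest. The result is transitive. Hence there is a listing
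$v_1,\ldots,v_n$ with signs $\epsilon_i$ such that
\begin{equation}
\label{eq-local}
s_{v_iv_j}=\epsilon_i\epsilon_j\quad\text{for } i<j.
\end{equation}
Vertices $a,b,c$ occur in this cyclic order exactly when
$s_{ab}s_{bc}s_{ca}=-1$. So the {\em cyclic order} is determined by
the tournament. It is unchanged by switching, inherited by
subtournaments, and reversed by anti-automorphisms.

\begin{lem}
\label{lem-reflections}
Let $f$ be an integer function on $\mathbb{Z}_q$, where $q\geq 3$.
There are at most $q^2$ sets $S$ of size three for which $f-1_S$ is
invariant under a reflection of $\mathbb{Z}_q$.
\end{lem}

\begin{proof}
Fix one of the $q$ reflections $\rho$. Invariance means that
$1_S-1_{\rho S}=f-f\circ\rho$, and this determines
$S\setminus\rho S$. The rest of $S$ is a $\rho$-invariant set of a
given size at most three. As $\rho$ has at most two fixed points,
there are at most $q$ such sets.
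\end{proof}

\begin{thm}
\label{thm-tournaments}
A large tournament is $(-3)$-self-converse if and only if it is
transitive or almost transitive.
\end{thm}

\begin{proof}
The {\em if} part is clear. Let $T$ be large and
$(-3)$-self-converse. Suppose that $T$ has a diamond. The tournament
$H$ of Lemma~\ref{lem-pairs}(c) is a switching of $T_0$, so it has a
diamond and no twins. It is $(-3)$-self-converse on $n/2\geq 7$
vertices, so its links have sum zero. This contradicts
Theorem~\ref{thm-independent}.

Thus $T$ has the form (\ref{eq-local}). Cyclically consecutive
vertices are twins. The sign is $\epsilon_i\epsilon_{i+1}$ for
$v_i,v_{i+1}$, and $-\epsilon_n\epsilon_1$ for $v_n,v_1$. The product
of these signs is $-1$, so the negative ones cut the cycle into an
odd number $q$ of {\em runs}. Let their lengths be $a_1,\ldots,a_q$.
Moving $v_1$ to the end of the list and negating $\epsilon_1$
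preserves (\ref{eq-local}), so the list may start at any run. It
follows that the lengths $(n)$ give a transitive tournament, and
$(n-2,1,1)$ an almost transitive one. Assume that $T$ is neither.

Deleting a vertex shortens its run, or merges the two neighbouring
runs if its own run has length one. The cyclic sequence of run
lengths of a card is invariant under a reflection. The number of runs
is odd, so this reflection fixes exactly one run. Therefore the
polynomial $\sum_i t^{a_i}$ of each card is a monomial modulo $2$. In
particular,
\begin{equation}
\label{eq-two-terms}
\text{the polynomials of two cards differ in at most two terms.}
\end{equation}
We obtain a contradiction in each of three cases.

\begin{enumerate}
\item The longest run has length at least $7$. We first delete two
vertices so as to leave runs of lengths $a$ and $b$ with
$a-2\geq b\geq 2$. If the second longest run has length at least $4$,
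we shorten it twice. If it has length $2$ or $3$, we shorten the
longest run twice. If it has length $1$, then $q\geq 5$; we delete
the middle one of three consecutive runs of length one, and shorten
the longest run once. Now shortening the run of length $a$, or the
run of length $b$, gives two cards whose polynomials differ by
$t^a+t^{a-1}+t^b+t^{b-1}$. This contradicts (\ref{eq-two-terms}).

\item There are eight consecutive runs of length one. Deleting the
second, fourth and sixth changes the polynomial by $t+t^4$. Deleting
the second, fifth and seventh changes it by $t^2+t^3$. This again
contradicts (\ref{eq-two-terms}).

\item In the remaining case $q\geq n/6$, and at least $q/8$ runs have
length at least two. Shortening any three of these gives a card. For
large $q$ this contradicts Lemma~\ref{lem-reflections}. \qedhere
\end{enumerate}
\end{proof}

\section{Reconstruction of digraphs}
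\label{sec-digraphs}

Let $G$ be a $(-3)$-self-converse oriented graph with $n\geq 7$. By
(\ref{eq-triples}) its triples are self-converse, so it has no peak.
In other words, any two out-neighbours of a vertex are adjacent, and
so are any two in-neighbours.

\begin{lem}
\label{lem-paws}
The underlying graph of $G$ has no induced paw.
\end{lem}

\begin{proof}
Call an induced paw positive if its pendant arc leaves the triangle,
and negative otherwise. By Lemma~\ref{lem-mobius}, each triple lies
in equally many positive and negative paws.

Suppose that a paw has pendant vertex $z$, and let $x\rightarrow a$
be the arc between its two vertices not adjacent to $z$. Write
$\Gamma(v)$ for the set of vertices adjacent to $v$. The common
neighbours of $x$ and $z$ form the two sets
\[
Y=\{y\mid x\rightarrow y\rightarrow z\},\qquad
Y'=\{y\mid z\rightarrow y\rightarrow x\}.
\]
Split $A=\Gamma(x)\setminus\Gamma(z)$ into the out-neighbours $A^+$
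and the in-neighbours $A^-$ of $x$. Split
$B=\Gamma(z)\setminus\Gamma(x)$ into the out-neighbours $B^+$ and the
in-neighbours $B^-$ of $z$. As there are no peaks, $A^+\cup B^-$ is
completely joined to $Y$, and $A^-\cup B^+$ is completely joined to
$Y'$. Counting paws through $\{x,z,w\}$ gives
\begin{align}
|Y\cap\Gamma(w)|&=|Y'\cap\Gamma(w)| &&\text{for } w\in A\cup B,
\label{eq-paw1}\\
|A\cap\Gamma(w)|&=|B\cap\Gamma(w)| &&\text{for } w\in Y\cup Y'.
\label{eq-paw2}
\end{align}
Since $a\in A^+$, and $x,a,z$ have a common neighbour,
(\ref{eq-paw1}) gives $|Y|=|Y'\cap\Gamma(a)|\geq 1$. Choose $y\in Y$
and $y'\in Y'\cap\Gamma(a)$. As $a$ is not adjacent to $z$, we have
$y'\rightarrow a\rightarrow y$.

The triangle $xay$ forms a positive paw with $z$, so it also lies in
a negative paw. The pendant arc of that paw must enter the source
$x$, or there would be a peak. So some vertex of $A^-\cup Y'$ is
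adjacent to neither $a$ nor $y$. If $|Y|=|Y'|$, then (\ref{eq-paw1})
would join $A$ completely to $Y\cup Y'$, and no such vertex could
exist. Hence $|Y|<|Y'|$, and (\ref{eq-paw1}) gives
\begin{equation}
\label{eq-empty}
A^-=B^+=\emptyset.
\end{equation}

If $|A^+|\geq 2$, then $A^+$ contains an arc $a_1\rightarrow a_2$,
and $\{a_1,a_2,y,z\}$ is a paw. By (\ref{eq-empty}) for that paw,
every in-neighbour of $a_1$ is adjacent to $z$. This fails for $x$.
So $A=\{a\}$. By (\ref{eq-paw2}) at $y$ the set $B$ has one vertex
$b$, and by (\ref{eq-paw2}) at $y'$ this vertex is adjacent to $y'$.

Finally, the triangle $y'xa$ forms a negative paw with $z$. So it
lies in a positive paw, whose pendant arc must leave the sink $a$.
Thus $a\rightarrow u$ for some $u$ adjacent to neither $x$ nor $y'$.
The out-neighbours $u$ and $y$ of $a$ are adjacent. We have
$y\rightarrow u$, because $u$ is not adjacent to $x$. So $u$ is
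adjacent to $z$, and $u=b$. But $b$ is adjacent to $y'$, a
contradiction.
\end{proof}

\begin{lem}
\label{lem-unpaired}
Let $H$ be a near-tournament whose set $B$ of unpaired vertices is
large. Suppose that $H-S$ is self-converse for every $3$-subset $S$
of $B$, and that $H$ has no diamond or has at most four neutral
pairs. Then $H$ has a transitive module $M\subseteq B$ with
$|M|\geq|B|-2$. For every $3$-subset $S$ of $M$, each
anti-automorphism of $H-S$ maps $M\setminus S$ onto itself.
\end{lem}

\begin{proof}
For $S\subseteq B$, anti-automorphisms of $H-S$ preserve
$B\setminus S$. So Theorem~\ref{thm-tournaments} applies to $H_B$.
Let $M=B$ if $H_B$ is transitive, and let $M$ be its largest proper
module if it is almost transitive. List $M$ in transitive order as
$b_1,\ldots,b_m$. For $S\subseteq M$, each anti-automorphism of $H-S$
maps $M\setminus S$ onto itself, reversing the order. It remains to
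show that $M$ is a module of $H$.

Choose a vertex $x$ in each neutral pair, and let $h(b_i,b_j)$ be the
number of chosen vertices with $s_{xb_i}\neq s_{xb_j}$. This number
does not depend on the choice, so the anti-automorphisms preserve it.
Any two of $b_1,\ldots,b_5$ become the first two vertices of $M$ when
the other three are deleted. So all ten distances among these five
vertices equal $h_0=h(b_{m-1},b_m)$.

If $H$ has no diamond, then $s_{xb_1},s_{xb_2},s_{xb_3}$ never
alternate. So $h(b_1,b_3)=h(b_1,b_2)+h(b_2,b_3)$, and $h_0=0$. If $H$
has at most four neutral pairs, then after padding we have five
vectors in $\{\pm1\}^4$ at mutual Hamming distance $h_0$. The three
distances among any three of them have an even sum, which is at most
$8$. So $h_0\in\{0,2\}$. The value $2$ would give five orthogonal
vectors in $\mathbb{R}^4$. Again $h_0=0$.

Put $h_i=h(b_i,b_{i+1})$, so that $h_1=\cdots=h_4=0$. The choice
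$S=\{b_1,b_2,b_3\}$ gives $h_i=h_{m+3-i}$ for $4\leq i\leq m-1$. The
choice $S=\{b_1,b_2,b_m\}$ gives $h_j=h_{m+1-j}$ for
$3\leq j\leq m-2$. Hence $h_i=h_{i-2}$ for $i\geq 5$. So all the
$h_i$ vanish, and $M$ is a module.
\end{proof}

\begin{prop}
\label{prop-self-converse}
Let $D$ be a large $(-3)$-self-converse digraph whose oriented graph
$G$ is connected. Then $D$ is self-converse.
\end{prop}

\begin{proof}
The graph $G$ is $(-3)$-self-converse too. By (\ref{eq-triples}), all
subgraphs of $D$ on at most three vertices are self-converse. In
particular, all vertices have loops or none has. By
Lemmas~\ref{lem-paws} and~\ref{lem-olariu}, the underlying graph of
$G$ is triangle-free or complete multipartite.

If it is triangle-free, the absence of peaks makes $G$ a directed
path or a directed cycle. Neutral pairs $zx$ and $zy$ with
$x\rightarrow y$ are of the same kind, since the triple is
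self-converse. Such steps connect all the neutral pairs of a long
path or cycle. So they are all of one kind, and $D$ is self-converse.

If it is complete multipartite, the absence of peaks allows at most
two vertices in a part. So $G$ is a near-tournament. There are four
cases.

\begin{enumerate}
\item $G$ has a diamond, and $D$ has three neutral pairs
$\{x_i,\bar x_i\}$ of the same kind. Let $\iota$ be an
anti-automorphism of $D-\{\bar x_1,\bar x_2,\bar x_3\}$. By
Lemma~\ref{lem-pairs} it permutes $x_1,x_2,x_3$, since these are the
only traces of size one. Put
$\iota(\bar x_i)=\overline{\iota(x_i)}$. The arcs at $\bar x_i$ are
opposite to those at $x_i$, so this extends $\iota$ to an
anti-automorphism of $D$.

\item $G$ has a diamond, and there are no three such pairs. Then
there are at most four neutral pairs, and Lemma~\ref{lem-unpaired}
applies to the graph $H$ of Lemma~\ref{lem-pairs}(c). Two consecutive
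vertices of $M$ are then twins in a transversal of the fibres. This
is impossible, since $T_0$ has no twins.

\item $G$ has no diamond, and it has enough unpaired vertices for
Lemma~\ref{lem-unpaired} to apply. Take a $3$-subset $S$ of $M$ and
an anti-automorphism of $D-S$. Its restriction to $V\setminus M$,
together with the reversal of $M$, is an anti-automorphism of $D$.

\item $G$ has no diamond, and the number of unpaired vertices is
bounded. Then $G$ has $q\geq n/2$ parts, and all but a bounded number
of them are pairs. Any two transversals of the parts differ by
switching, so the parts have a well-defined cyclic order. Let $f$ be
the size function on this cycle. Delete one vertex from each of any
three pairs. An anti-automorphism of the card induces a reflection of
the cycle that preserves the new sizes. For large $q$ this
contradicts Lemma~\ref{lem-reflections}. \qedhere
\end{enumerate}
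\end{proof}

We can now answer Pouzet's question for $k=3$.

\begin{thm}
\label{thm-main}
There is an integer $n_0$ such that any two $(-3)$-hypomorphic
digraphs on at least $n_0$ vertices are isomorphic.
\end{thm}

\begin{proof}
Let $D$ and $D'$ be the digraphs. The difference classes are common
modules, and the digraphs agree between them. So it suffices to show
that $D_M\cong D'_M$ for each class $M$.
Proposition~\ref{prop-whitney} does this when $|M|\leq n-3$. A class
with at least $n-2$ vertices induces a large $(-3)$-hypomorphic pair,
by the same proposition. So we may assume that $V$ is a single class.
Then $G$ is connected, and all vertices have loops or none has.

If $G$ and $G'$ are transitive tournaments, then $D\cong D'$.
Otherwise take the partition of Proposition~\ref{prop-one-class}.
Matching the linear orders inside the parts gives $G'_X\cong G^*_X$
for every $X\subseteq V$. Hence $G$ is $(-3)$-self-converse, and it
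has no paw by Lemma~\ref{lem-paws}. A vertex at distance two from a
part with at least two vertices would give a paw. So every such part
is adjacent to all other vertices, and is a module of $D$ and of
$D'$. The same matching therefore gives $D'_X\cong D^*_X$ for every
$X$. Thus $D$ is $(-3)$-self-converse, and
Proposition~\ref{prop-self-converse} yields $D\cong D^*\cong D'$.
\end{proof}

\noindent{\bf Remark.} For $k\geq 4$, large $(-k)$-hypomorphic
digraphs have isomorphic subgraphs on every set of four vertices.
This is the starting point of Lopez and Rauzy, and it fails for
$k=3$. Let $q\equiv 3\pmod 4$ be a prime power. Take as vertices the
non-zero vectors of $\mathbb{F}_q^2$ up to multiplication by non-zero
squares, and put $u\rightarrow v$ when $\det(u,v)$ is a non-zero
square. Linear maps of determinant $-1$ are anti-automorphisms.

Three pairwise independent vectors satisfy a relation
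$\alpha u+\beta v+\gamma w=0$ with non-zero coefficients. After
renaming and rescaling by squares we have $\alpha=\beta$, and the map
exchanging $u$ and $v$ fixes $w$. A triple $\{u,-u,w\}$ is preserved
by the map that negates $u$ and fixes $w$. So the digraph is
$(-3)$-hypomorphic to its converse. But it contains diamonds, since
$(1,0)$ dominates the Paley tournament on the vectors $(x,1)$. Thus
case 1 in the proof of Proposition~\ref{prop-self-converse} does
occur.

\section{Problems and discussion}

The only remaining case of Pouzet's problem is $k=2$. The M\"obius
inversion of Section~\ref{sec-kocay} still applies, with two marked
vertices. But (\ref{eq-triples}) is lost for triples, so the
difference classes need not be modules, and the product formula
(\ref{eq-kocay}) is not available. There are also new examples to
account for: a Paley tournament is $(-2)$-hypomorphic to each of its
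relabellings. A first step would be to decide whether a large
tournament is self-converse if it is so after the deletion of any two
vertices.

We have not tried to find the least value of $n_0$. The only wasteful
step is the use of Lemma~\ref{lem-reflections}, and it concerns
digraphs without diamonds. The argument for tournaments with a
diamond works for $n\geq 14$.

Finally, Theorem~\ref{thm-tournaments} lists the large
$(-3)$-self-converse tournaments, but
Proposition~\ref{prop-self-converse} gives no such list for digraphs.
We would like to know whether the digraphs of the last remark are the
only large $(-3)$-self-converse near-tournaments that contain a
diamond.

\end{document}
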